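\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dk}{d_{k\text{-DTW}}}
\newcommand{\topk}{\operatorname{top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fail}{\operatorname{fail}}

\title{The Complexity of $k$-DTW:\\ A Cubic Lower Bound and a Subquartic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-DTW distance of two polygonal curves is the minimum, over all traversals, of the sum of the $k$ largest matched distances. It interpolates between the discrete Fr\'echet distance and Dynamic Time Warping (DTW). For curves of complexity $m$, both of these take quadratic time, whereas the known exact algorithm for $k$-DTW takes quartic time. We show that $k$-DTW is conditionally harder than both measures that it interpolates. For every $k=m^{\Omega(1)}$ up to $m/2$, it requires time $(km^2)^{1-o(1)}$ unless satisfiability of Boolean formulas can be decided exponentially faster than by exhaustive search. This holds already for integer curves on the line, and the bound is cubic for $k=\Theta(m)$. We also give the first subquartic exact algorithm. It is deterministic, works in any dimension and for every $k$, and runs in time $\Ot(m^{10/3})$. Its main ingredient is a $(\min,+)$ product of parametric Monge matrices in near-linear time. The same method gives a $(1+\eps)$-approximation in time $\Ot(m^2\eps^{-2/3})$.
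\end{abstract}

\tableofcontents

\section{Introduction}

Trajectories, sensor readings and pen strokes are commonly stored as polygonal curves, and most learning methods for such data begin by comparing pairs of curves. The two standard dissimilarity measures minimize over all monotone traversals of the curves. The discrete Fr\'echet distance charges the largest matched distance, and Dynamic Time Warping (DTW) charges the sum of all matched distances. For curves with $m$ vertices, both can be computed in time $O(m^2)$, and there are nearly matching conditional lower bounds \cite{Bri14,ABV15,BK15,AHVW16}.

Krivo\v{s}ija, Munteanu, Nusser and Schwiegelshohn \cite{KMNS25} proposed to charge the sum of the $k$ largest matched distances. The resulting $k$-DTW distance is more robust than the Fr\'echet distance, is closer to a metric than DTW, and has better learning bounds than DTW. Its drawback is the running time. Their exact algorithm follows the top-$k$ framework of Bertsimas and Sim \cite{BS03} and performs one DTW computation for each of the $z$ distinct distances between vertices. This takes time $O(m^2z)$, which is quartic in the worst case. They leave a faster algorithm as an important open problem. Since both extreme values of $k$ give quadratic problems, one may hope that the overhead can be removed entirely.

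\subsection{Our Contributions}

We show that the overhead can be reduced by a polynomial factor, and that it cannot be removed unless formula satisfiability has a much faster algorithm.
\vspace{5pt}
\begin{compactenum}[1)]
\item We prove that $k$-DTW requires time $(km^2)^{1-o(1)}$ for $k=\Theta(m^\kappa)$, for every $0<\kappa\le1$, under the Formula-SAT hypothesis (Theorem~\ref{thm:lower}). The hard curves are one-dimensional with polynomially bounded integer vertices. For the choices $k=m/10$ and $k=m/4$ recommended in \cite{KMNS25} the bound is $m^{3-o(1)}$, and for $k=\sqrt m$ it is $m^{5/2-o(1)}$. No superquadratic bound was known.
\item We compute $k$-DTW exactly in time $\Ot(m^2z^{2/3})\subseteq\Ot(m^{10/3})$, for all $k$ simultaneously (Theorem~\ref{thm:exact}).
\item We improve the time for a $(1+\eps)$-approximation from $\Ot(m^2/\eps)$ to $\Ot(m^2/\eps^{2/3})$, and show that a polynomial dependence on $1/\eps$ is conditionally necessary (Theorem~\ref{thm:approx} and Corollary~\ref{cor:lower}).
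\end{compactenum}
\vspace{5pt}
The two bounds do not meet. They narrow the range for the worst-case exponent of $k$-DTW from $[2,4]$ to $[3,10/3]$.

\subsection{Other Related Work}

Top-$k$ problems are usually solved by enumerating a threshold \cite{BS03,PRT17}. Tables of boundary distances and their Monge property are classical tools for grids and planar graphs \cite{AKMSW87,AALM90,FR06}, and were used for dynamic DTW in \cite{BFH24}. Shortest paths in an $n$-vertex planar graph can be maintained in time $\Ot(n^{2/3})$ per edge update \cite{FR06}, and in time $\Ot(\sqrt n)$ offline \cite{DPW22}. These results do not apply here, because moving the threshold changes the weights of all cells above it. That integer slopes limit the number of pieces of a parametric shortest path goes back to Karp and Orlin \cite{KO81}.

Our reduction builds on several earlier ideas. Abboud, Hansen, Vassilevska Williams and Williams \cite{AHVW16} introduced reductions from formulas and branching programs to sequence problems. Abboud and Dahlgaard \cite{AD16} used the area enclosed by a grid path to multiply two coordinates. Enforcing equalities by sums of squares appears in \cite{Beh46,ALW14}. Our embedding into the line follows the style of the alignment and selection gadgets in \cite{Bri14,BK15,BOS19}.

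Recent preprints give subexponential algorithms for satisfiability of bounded-width CNFs \cite{OAI26}, which contradicts the Strong Exponential Time Hypothesis, and refute the APSP and hyperclique hypotheses \cite{AV26,Fis26}. We use none of these hypotheses. We are not aware of a comparable algorithm for general formulas.

\section{Definitions}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. For a multiset of non-negative numbers, $\topk_k$ is the sum of its $k$ largest elements, padded with zeros if necessary. The notation $\Ot$ hides factors polylogarithmic in $m$ and $1/\eps$.

Let $\sigma=(\sigma_1,\dots,\sigma_{m'})$ and $\tau=(\tau_1,\dots,\tau_{m''})$ be curves in $\mathbb R^d$, and let $m=\max\{m',m''\}$. A \emph{cell} is a pair $(i,j)\in[m']\times[m'']$, and its distance is $D[i,j]=\|\sigma_i-\tau_j\|$. A \emph{monotone path} is a sequence of cells with steps $(1,0)$, $(0,1)$ and $(1,1)$. A \emph{traversal} is a monotone path from $(1,1)$ to $(m',m'')$. We assume $m',m''\ge2$, since otherwise there is only one traversal. As in \cite{KMNS25}, reading an entry of $D$ and performing an arithmetic operation take unit time.

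\begin{definition}[$k$-DTW distance \cite{KMNS25}]
$\dk(\sigma,\tau)=\min_T\topk_k\{D[e]:e\in T\}$, where $T$ ranges over all traversals.
\end{definition}

\subsection{Thresholds}

For $\lambda\in\mathbb R$, give each cell $e$ the weight $\omega_\lambda(e)=(D[e]-\lambda)^+$. Let $W(\lambda)$ be the minimum weight of a traversal.

\begin{lemma}[\cite{BS03,KMNS25}]\label{lem:threshold}
We have $\dk(\sigma,\tau)=\min_{\lambda\ge0}(k\lambda+W(\lambda))$. The minimum is attained at some $\lambda^*$ that is zero or an entry of $D$, and that satisfies $k\lambda^*\le\dk(\sigma,\tau)$.
\end{lemma}
\begin{proof}
For a fixed traversal $T$ and $\lambda\ge0$, the sum of the $k$ largest distances is at most $k\lambda+\sum_{e\in T}\omega_\lambda(e)$. Equality holds when $\lambda$ is the $k$-th largest distance, or zero if $|T|<k$.
\end{proof}

\subsection{Formula satisfiability}

A \emph{formula} is a binary tree of AND and OR gates whose leaves are literals.

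\begin{hypothesis}[Formula-SAT]\label{hyp}
There is no $\eta>0$ such that satisfiability of formulas with $N$ variables and at most $2^{\eta N}$ leaves can be decided in time $O(2^{(1-\eta)N})$, even with bounded error.
\end{hypothesis}

The hypothesis holds if exhaustive search is essentially optimal for any one of the following classes: CNFs with polynomially many clauses of unbounded width, bounded fan-in circuits of depth $o(N)$, or nondeterministic branching programs of size $2^{o(\sqrt N)}$. Each of them can be converted into formulas of size $2^{o(N)}$. See \cite{AHVW16} for this and for the circuit lower bounds that a deterministic refutation would imply.

\section{Faster Construction Algorithm}\label{sec:alg}

By Lemma~\ref{lem:threshold} it suffices to evaluate $W$ at $z+1$ points. We show that these evaluations can share most of their work.

\begin{theorem}\label{thm:exact}
Given two curves of complexity at most $m$ and $Q\le m^3$ thresholds, $W$ can be evaluated at all of them deterministically in time $\Ot(m^2Q^{2/3})$. Hence $\dk(\sigma,\tau)$ can be computed for all $k\le 2m$ in total time $\Ot(m^2z^{2/3})\subseteq\Ot(m^{10/3})$.
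\end{theorem}

For cells $p,q$, let $\dist_\lambda(p,q)$ be the minimum weight of a monotone path from $p$ to $q$, not counting $p$. It is $\infty$ if there is no such path. A \emph{block} $\mathcal B$ is a rectangle of cells with at least two rows and two columns. Its \emph{entries} are the cells of its first row and first column, and its \emph{exits} are the cells of its last row and last column. We order both sets by $j-i$. The \emph{table} of $\mathcal B$ stores the function $\lambda\mapsto\dist_\lambda(p,q)$ for every entry $p$ and exit $q$.

A matrix $A$ over $\mathbb R\cup\{\infty\}$ is \emph{Monge} if $A(p,q)+A(p',q')\le A(p,q')+A(p',q)$ for all $p<p'$ and $q<q'$. We call a function on $\mathbb R$ \emph{$n$-concave} if it is concave and piecewise linear with slopes in $\{0,\dots,n\}$. Such a function has at most $n+1$ pieces.

\begin{lemma}\label{lem:structure}
Let $\mathcal B$ be a block with $n$ cells, and let $\Psi_{\mathcal B}(\lambda)=\sum_{e\in\mathcal B}\omega_\lambda(e)$.
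\begin{compactenum}[i)]
\item For every $\lambda$, the table of $\mathcal B$ is a Monge matrix.
\item For $p,q\in\mathcal B$, the function $\dist_\lambda(p,q)-\Psi_{\mathcal B}(\lambda)$ is either $\infty$ or $n$-concave. In particular, $\dist_\lambda(p,q)$ has $O(n)$ pieces.
\end{compactenum}
\end{lemma}
\begin{proof}
The entries and the exits run from the bottom left to the top right corner along the two sides of the boundary. The grid with its diagonal steps is planar. For $p<p'$ and $q<q'$, a path from $p$ to $q'$ therefore shares a cell with a path from $p'$ to $q$. Exchanging their tails at this cell proves i).

A monotone path from $p$ to $q$ stays inside $\mathcal B$. Its weight minus $\Psi_{\mathcal B}$ is the sum of $-\omega_\lambda(e)$ over the cells of $\mathcal B$ that it does not pay for. Each summand is $1$-concave, and a minimum of $n$-concave functions is $n$-concave.
\end{proof}

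The table of an $s\times s$ block thus has size $O(s^4)$. Computing it by the standard dynamic program, run from every entry, takes time $O(s^5)$. The next lemma removes the extra factor.

\begin{lemma}[Parametric Monge product]\label{lem:product}
Let $A$ and $B$ be matrices with at most $s$ rows and columns, each of whose elements is $\infty$ or an $n$-concave function. Suppose that both are Monge for every $\lambda$. Then all functions $C(p,q)=\min_y\,(A(p,y)+B(y,q))$ can be computed in time $O(s^2n\log^{O(1)}(sn))$.
\end{lemma}

The proof is in Appendix~\ref{app:alg}, and we give the idea here. The usual divide and conquer for Monge matrices discards candidates $y$ by comparing them with the best candidate for the middle column. In our setting the best candidate changes with $\lambda$, and following these changes is too slow. We therefore compare only linear pieces \emph{of equal slope}. By concavity, every piece extends to a line that is an upper bound for all $\lambda$. Of two parallel lines, one is better for all $\lambda$, so a single comparison discards half of the remaining columns for the worse one. Only the best candidate of each slope has to search both halves, and there are only $O(n)$ slopes.

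The algorithm for Theorem~\ref{thm:exact} now has two steps.
\vspace{5pt}
\begin{compactenum}[1)]
\item Cover the grid by blocks of side $s\approx Q^{1/3}$. Build each table recursively with Lemma~\ref{lem:product}, in time $\Ot(s^4)$ per block and $\Ot(m^2s^2)$ overall.
\item For each threshold, propagate distances from block to block. By the Monge property this reads only $\Ot(s)$ elements of each table, and takes time $\Ot(m^2/s)$ per threshold.
\end{compactenum}
\vspace{5pt}
A geometric sequence of thresholds gives the following approximation. Both theorems are proved in Appendix~\ref{app:alg}.

\begin{theorem}\label{thm:approx}
For $0<\eps\le1$, a $(1+\eps)$-approximation of $\dk(\sigma,\tau)$ can be computed deterministically in time $\Ot(m^2\eps^{-2/3})$.
\end{theorem}

\section{Cubic Lower Bound via Formula Satisfiability}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $0<\kappa\le1$, $\gamma>0$ and $\delta>0$, where $\gamma\le1/2$ if $\kappa=1$. Let $k=\lfloor\gamma m^\kappa\rfloor$. Under Hypothesis~\ref{hyp}, no algorithm computes $k$-DTW for two curves of complexity $m$ in time $O((km^2)^{1-\delta})$. This holds for curves in $\mathbb R^1$ whose vertices are integers of absolute value $m^{O(1)}$.
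\end{theorem}

We first describe the idea. We split an assignment into three parts $a,b,c$ of about $\log k$ bits and two parts $u,v$ of about $\log(m/k)$ bits, so that there are about $km^2$ assignments. The parts $u$ and $v$ select a piece of length about $k$ on each curve. The difficulty is that a position within these pieces encodes only two more numbers, and the traversal has to choose three and keep them consistent.

The traversal visits a sequence of positions $X_0,X_1,\dots$. A quadratic cost forces their leading digits to form an arithmetic progression $b+sc$. Any two consecutive positions then reveal both $b$ and $c$. This cost needs a term that links the two ends of the sequence, which a sum of local costs cannot provide. The top-$k$ objective provides it: two distant cells compete for the last place among the $k$ largest distances, and so contribute their maximum instead of their sum. The third number $a$ is the position of the cut-off itself. The traversal sets it by the number of very large distances that it collects, and its effect is visible everywhere. Finally, the trailing digits of the positions walk through the formula.

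We carry this out in the following intermediate problem.

\begin{definition}[Additive alignment]
An instance consists of positive integers $U,R,C,r,k_0$ with $R\le C$, and functions $f^u_e\colon[R]\to\Z$ and $g_e\colon[C]\to\Z$ for $u\in[U]$ and \emph{channels} $e\in[r]$. An \emph{alignment} is a strictly increasing map $\pi$ from the \emph{rows} $[R]$ to the \emph{columns} $[C]$. The \emph{value} of a pair $(u,\pi)$ is
\[
\topk_{k_0}\bigl\{(f^u_e(i)+g_e(\pi(i)))^+ : i\in[R],\ e\in[r]\bigr\}.
\]
The value of the instance is the minimum over all pairs $(u,\pi)$.
\end{definition}

\begin{lemma}\label{lem:formula}
There is an absolute constant $c_0$ such that the following holds for every fixed $K\in\mathbb N$. Let a formula have $F$ leaves and $N=3\nu+2\mu$ variables, where $K$ divides $\nu$, and put $P=(NF)^{c_0}$. In time $O((UR+C)rP)$ we can construct an integer $\Theta$ and an additive alignment instance with
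\[
U=2^\mu,\qquad k_0,R=O(2^\nu P),\qquad C=O(2^{\mu+\nu}P),\qquad r=O(2^{\nu/K}P),
\]
whose numbers have absolute value $O((2^{\mu+\nu}P)^{c_0})$. Its value is $\Theta$ if the formula is satisfiable, and at least $\Theta+1$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:curves}
Consider an additive alignment instance with value $V$ and $|f^u_e|,|g_e|\le B$ for an integer $B\ge1$. Let $k\ge k_0$ and $m\ge k+c_1(UR+C)r$, where $c_1$ is an absolute constant. In time $O(m)$ we can construct curves $\sigma,\tau$ of complexity $m$ in $\mathbb R^1$, with integer vertices of absolute value $O(kB)$, such that
\[
\dk(\sigma,\tau)=k\rho+2B(k-k_0)+V,\qquad\text{where }\rho=10(2k+1)B.
\]
\end{lemma}

The two lemmas are proved in Appendices~\ref{app:formula} and~\ref{app:curves}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists, where we may assume $\delta\le1/2$. Consider a formula with $N$ variables and $F\le2^{\eta N}$ leaves. Put
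\[
\eps=\delta/2,\quad K=\lceil4/\eps\rceil,\quad \beta=\frac{N}{2+\kappa},\quad \nu=K\lceil\kappa\beta/K\rceil,\quad \mu=\lceil(1-\kappa)\beta\rceil,\quad m=\lceil2^{(1+\eps)\beta}\rceil.
\]
After adding $O(1)$ unused variables, the formula has $3\nu+2\mu$ variables. Choose $0<\eta\le\delta/2$ so small that $P^3=O(2^{\eps\kappa\beta/4})$. Lemma~\ref{lem:formula} then gives
\[
(UR+C)rP=O(2^{(1+\eps/2)\beta})=o(m)\qquad\text{and}\qquad k_0=O(2^{(1+\eps/4)\kappa\beta})=o(k).
\]
For large $N$ we have $k\le m/2$, so Lemma~\ref{lem:curves} applies. We obtain, in time $O(m)$, two curves with vertices of size $m^{O(1)}$ whose $k$-DTW distance determines satisfiability. The total time is
\[
O(m^{(2+\kappa)(1-\delta)})=O(2^{(1+\eps)(1-\delta)N})=O(2^{(1-\eta)N}),
\]
which contradicts Hypothesis~\ref{hyp}.
\end{proof}

\begin{corollary}\label{cor:lower}
Under Hypothesis~\ref{hyp}, $k$-DTW cannot be computed in time $O(m^2z^{1/2-\delta})$ for any $\delta>0$. Moreover, there is a constant $\theta>0$ such that no algorithm, given $\eps$, computes a $(1+\eps)$-approximation in time $O(m^{2+\theta}\eps^{-\theta})$.
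\end{corollary}
\begin{proof}
Take $k=\lfloor m/4\rfloor$. The first claim follows from $z\le m^2$. For the second, the distance of the hard curves is an integer below $m^{c_2}$ for some constant $c_2$. It is therefore determined by an approximation with $\eps=m^{-c_2}/2$. For $\theta=1/(2+2c_2)$ this would take time $O(m^{5/2})$.
\end{proof}

Two questions remain open. The first is the gap between the exponents $3$ and $10/3$. The algorithm spends $\Ot(m^{4/3})$ time per threshold, which matches the cost of an update in \cite{FR06}, so a parametric version of the offline method of \cite{DPW22} is a natural candidate for closing it. The second is the range $k=m^{o(1)}$, in which our lower bound does not exclude near-quadratic time.

\appendix
\section{Proofs}

\subsection{Algorithmic Part}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Write $\Lambda=\log(2sn)$. The $O(s^2n)$ breakpoints of all elements of $A$ and $B$ cut $\mathbb R$ into open intervals. Build a balanced binary tree over these intervals, and call the open interval spanned by a node \emph{canonical}. The \emph{segments} of a finite element are the maximal canonical intervals on which it is linear. Each linear piece consists of $O(\Lambda)$ segments, so each element has $O(n\Lambda)$ segments.

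Let $\lambda$ be no breakpoint, and let $A(p,y)$ and $B(y,q)$ be finite. The segments of these two elements that contain $\lambda$ are nested. So $B(y,q)$ is linear on the segment of $A(p,y)$, or $A(p,y)$ is linear on the segment of $B(y,q)$. We describe a pass for the first case. The second case is handled by the same pass on the transposed product, since the transpose of a Monge matrix is Monge.

\emph{The pass.} Fix $p$. For a segment $J$ of $A(p,y)$, let $S(y,J)$ be the ordered set of columns $q$ for which $B(y,q)$ is finite and linear on $J$. For $q\in S(y,J)$, let $\ell_{y,J,q}$ be the line that agrees with $A(p,y)+B(y,q)$ on $J$. By concavity,
\begin{equation}\label{eq:tangent}
\ell_{y,J,q}\ \ge\ A(p,y)+B(y,q)\ \ge\ C(p,q)\qquad\text{on all of }\mathbb R.
\end{equation}
A \emph{search} is a triple $(y,J,I)$, where $I$ is a non-empty interval of $S(y,J)$. We start with the search $(y,J,S(y,J))$ for each segment and proceed in rounds. In a round, each search takes the median $q$ of $I$ and \emph{proposes} the line $\ell_{y,J,q}$ for $C(p,q)$. We group the proposals of the round by their column and slope. In each group, let $y_0$ be the index $y$ of the lowest line, with ties broken towards smaller $y$. A search $(y,J,I)$ of this group continues
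\begin{compactitem}
\item with the part of $I$ after $q$, if $y>y_0$;
\item with the part of $I$ before $q$, if $y<y_0$;
\item with both parts, as two searches, if $y=y_0$.
\end{compactitem}
Empty parts are dropped. We output the lower envelope of all lines proposed for $C(p,q)$ in the two passes, or $\infty$ if there are none.

\emph{Correctness.} By \eqref{eq:tangent}, the output is never below $C(p,q)$. Let $C(p,q^*)$ be finite, let $\lambda$ be no breakpoint, and let $y$ be the least index attaining $C(p,q^*)$ at $\lambda$. By symmetry, assume that $q^*\in S(y,J)$ for the segment $J\ni\lambda$ of $A(p,y)$. We claim that $\ell_{y,J,q^*}$ is proposed. The output then equals $C(p,q^*)$ at $\lambda$, and by continuity everywhere.

Suppose instead that a search $(y,J,I)$ discards $q^*$ after proposing for some $q\neq q^*$, and let $y_0$ be the index chosen in its group. The line of $y_0$ is parallel to $\ell_{y,J,q}$ and not above it. By \eqref{eq:tangent}, we have at $\lambda$ that
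\[
A(p,y_0)+B(y_0,q)\le A(p,y)+B(y,q),
\]
with strict inequality if $y_0>y$. Either $y_0<y$ and $q^*<q$, or $y_0>y$ and $q^*>q$. In both cases the Monge property gives
\[
B(y_0,q^*)+B(y,q)\le B(y_0,q)+B(y,q^*),
\]
where the right side is finite. Adding the two inequalities yields $A(p,y_0)+B(y_0,q^*)\le A(p,y)+B(y,q^*)$, strictly if $y_0>y$. This contradicts the choice of $y$.

\emph{Running time.} For fixed $p$ there are $O(sn\Lambda)$ initial searches and $O(\Lambda)$ rounds, each with at most $s(2n+1)$ groups. Consider the searches with $y=y_0$ in one group. The concave function $A(p,y_0)+B(y_0,q)$ has the same slope on all their segments, so these segments lie in a single piece of $A(p,y_0)$. Searches with the same segment have disjoint intervals. Hence at most $O(\Lambda)$ searches per group split in two. The number of searches in any round is therefore $O(sn\Lambda^2)$.

It remains to find medians. For each $y$, store the sorted list of columns $q$ with finite $B(y,q)$. For each $y$ and canonical $J$, store the sorted list of columns $q$ for which $B(y,q)$ has a breakpoint in $J$, omitting empty lists. Each breakpoint lies in $O(\Lambda)$ canonical intervals, so the lists have total size $O(s^2n\Lambda)$. We represent $I$ by a range of ranks in $S(y,J)$, and find the column of a given rank by binary search on the two lists. Lines are found by binary search as well, and groups and envelopes by sorting. Summing over all $p$ gives time $O(s^2n\Lambda^{O(1)})$.
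\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We first build the table of a block $\mathcal B$ with sides $O(s)$. A $2\times2$ block takes constant time. Otherwise, halve the longer side. This gives two blocks $\mathcal B_1,\mathcal B_2$ that share a row or column $Y$, which consists of exits of $\mathcal B_1$ and of entries of $\mathcal B_2$. Compute their tables recursively. For an entry $p$ of $\mathcal B_1$ and an exit $q$ of $\mathcal B_2$,
\[
\dist_\lambda(p,q)=\min_{y\in Y}\,\bigl(\dist_\lambda(p,y)+\dist_\lambda(y,q)\bigr).
\]
Every other element of the table of $\mathcal B$ is $\infty$ or occurs in one of the two smaller tables. Subtract $\Psi_{\mathcal B}$ from all elements of both factors. By Lemma~\ref{lem:structure}, this gives Monge matrices of $O(s^2)$-concave functions. We multiply them by Lemma~\ref{lem:product} and add $2\Psi_{\mathcal B}$, all in time $\Ot(s^4)$. At depth $2i$ of the recursion there are $O(4^i)$ blocks with sides $O(s/2^i)$, so the whole table takes time $\Ot(s^4)$.

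Now let $s=\lceil Q^{1/3}\rceil\le m$. Cover the grid by $O(m^2/s^2)$ blocks with at most $s+1$ rows and columns, such that neighboring blocks share a row or column. Building all tables takes time $\Ot(m^2s^2)$.

For a threshold $\lambda$, let $x(q)=\omega_\lambda(1,1)+\dist_\lambda((1,1),q)$. On the first row and column of the grid, these are prefix sums. We process the blocks row by row, so that $x$ is known on the entries of the current block. For each of its exits $q$,
\[
x(q)=\min_p\,\bigl(x(p)+\dist_\lambda(p,q)\bigr),
\]
where $p$ ranges over the entries. The minimum is finite, and by the Monge property its least minimizer is non-decreasing in $q$. We solve the median exit, split the entries at its least minimizer, and recurse on both sides. This evaluates $O(s\log(2s))$ elements of the table, each by binary search. We obtain $W(\lambda)=x(m',m'')$ in time $\Ot(m^2/s)$.

The total time is $\Ot(m^2s^2+Qm^2/s)=\Ot(m^2Q^{2/3})$. By Lemma~\ref{lem:threshold}, the values of $W$ at zero and at the $z$ distinct distances give $\dk$ for all $k\le2m$ in additional time $O(mz)\subseteq O(m^2z^{2/3})$.
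\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume $k\le2m$. Let $d=\dk(\sigma,\tau)$, and compute the discrete Fr\'echet distance $d_F$ in time $O(m^2)$. We have $d_F\le d\le kd_F$, so we may assume $d_F>0$. Use the thresholds $(1+\eps)^i\eps d_F/k$ for $i=0,1,\dots$, up to the first one that is at least $d_F$. There are $Q=\Ot(1/\eps)$ of them. If $Q>m^2$, we run the exact algorithm instead.

By Lemma~\ref{lem:threshold}, $\lambda^*\le d/k\le d_F$. So some threshold $\lambda$ satisfies $\lambda^*\le\lambda\le(1+\eps)\lambda^*+\eps d_F/k$. Since $W$ is non-increasing,
\[
d\le k\lambda+W(\lambda)\le d+\eps k\lambda^*+\eps d_F\le(1+2\eps)d.
\]
The claim follows from Theorem~\ref{thm:exact} after halving $\eps$.
\end{proof}

\subsection{From Formulas to Alignments}\label{app:formula}

We prove Lemma~\ref{lem:formula} in three steps. We turn the formula into a condition on walks in a binary tree, encode this condition by a function $\Phi$ of a sequence of integers, and realize $\Phi$ by an alignment instance.

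\subsubsection{Walks}

By Spira's theorem \cite{Spi71}, a formula with $F$ leaves can be converted in polynomial time into an equivalent formula of depth $\Delta=O(\log(2F))$, where we take $\Delta\ge1$. By duplicating subformulas, we may assume that it has height $\Delta$ in the following sense. A formula of height $0$ is a literal. A formula of height $h$ is $(\mathcal F_{00}\wedge\mathcal F_{01})\vee(\mathcal F_{10}\wedge\mathcal F_{11})$, where the four subformulas have height $h-1$. Each leaf is thus addressed by $\Delta$ choices at OR gates and $\Delta$ choices at AND gates.

For $0\le h\le\Delta$, let $\mathcal L_h$ be the set of odd multiples of $2^h$ in $(0,2^{\Delta+1})$. These \emph{labels} form a complete binary tree with root $2^\Delta$, in which $\alpha\in\mathcal L_h$ has the children $\alpha\pm2^{h-1}$. Consider a sequence of heights $h_0,\dots,h_S$ whose consecutive terms differ by at most one. A \emph{walk} on it is a sequence of labels $\alpha_s\in\mathcal L_{h_s}$ in which consecutive labels are equal if their heights are equal, and are parent and child otherwise.

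Define sequences of heights by $\mathcal H_0=(0)$ and $\mathcal H_h=(h,\mathcal H_{h-1},\mathcal H_{h-1},h)$. Each zero in $\mathcal H_\Delta$ encodes $\Delta$ choices at AND gates, and each label in $\mathcal L_0$ encodes $\Delta$ choices at OR gates. Together they name a literal. A walk on $\mathcal H_h$ chooses a child of its first label, is at this child at the beginning and end of both copies of $\mathcal H_{h-1}$, and then returns. By induction, an assignment satisfies the formula if and only if some walk on $\mathcal H_\Delta$ names only true literals.

Replace every zero of $\mathcal H_\Delta$ by $2N$ zeros, and append one more $\Delta$. Call the result $h_0,\dots,h_S$. Then $S=2L$ is even, $h_0=h_S=\Delta$, and $S,2^\Delta\le(NF)^{O(1)}$. Each group of $2N$ zeros contains $N$ even positions, to which we assign the $N$ variables. Let $y_t$ be the variable at position $2t$. For a label $\alpha$ and a bit $x$, let $\fail_t(\alpha,x)=1$ if the literal named by this group and by $\alpha$ is on the variable $y_t$ and is false for $y_t=x$. In all other cases let $\fail_t=0$, with $y_t$ arbitrary if $h_{2t}\ne0$. We have shown the following.
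\begin{equation}\label{eq:walk}
\parbox{0.85\linewidth}{An assignment is satisfying if and only if some walk has $\fail_t(\alpha_{2t},y_t)=0$ for all $t\in[L-1]$.}
\end{equation}

Let $\Gamma$ be the sum of $4^{\min\{h_{s-1},h_s\}}$ over all $s$ with $h_{s-1}\ne h_s$, so that $\Gamma\le S4^\Delta$. Labels of heights $h$ and $h+1$ differ by an odd multiple of $2^h$. Hence, for all $\alpha_s\in\mathcal L_{h_s}$,
\begin{equation}\label{eq:gamma}
\sum\nolimits_{s=1}^S(\alpha_s-\alpha_{s-1})^2\ge\Gamma,\quad\text{with equality if and only if $\alpha$ is a walk.}
\end{equation}

\subsubsection{Arithmetic progressions}

Split the variables into groups $a,b,c$ of size $\nu$ and groups $u,v$ of size $\mu$. We use the same letters for integers that encode their assignments. The integers $u,v\in[2^\mu]$ do so directly, and $a$ does so through $a\bmod2^\nu$.

By Bertrand's postulate there are primes $q_i\in(2^{\nu/K+i-1},2^{\nu/K+i}]$ for $i\in[K]$. Their product $n$ satisfies $2^\nu\le n=O(2^\nu)$. Split group $b$ into $K$ equal parts. An arbitrary integer $b$ assigns to the $i$-th part the bits of $(b\bmod q_i)\bmod2^{\nu/K}$, and likewise for $c$. By the Chinese remainder theorem, every assignment arises from some $b,c\in\{0,\dots,n-1\}$. Each single variable depends on only one residue.

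Put $M=2^{\Delta+2}(S+1)$ and $Z=M(S+1)n$. For $X=(X_0,\dots,X_{S+2})\in\Z^{S+3}$, write $X_s=M\xi_s+\alpha_s$ with $0\le\alpha_s<M$. Define
\[
E(X)=S\sum_{s=1}^S(X_s-X_{s-1})^2+2\sum_{s=S+1}^{S+2}(X_s-X_{s-1})^2-2X_0^2-2X_S^2-S\Gamma.
\]

\begin{lemma}\label{lem:energy}
Suppose that $X_{S+2}=-X_0$ and $\alpha_s\in\mathcal L_{h_s}$ for all $s\le S$. Then $E(X)\ge0$. Equality holds if and only if $\xi_0,\dots,\xi_S$ is an arithmetic progression, $\alpha_0,\dots,\alpha_S$ is a walk, and $2X_{S+1}=X_S-X_0$.
\end{lemma}
\begin{proof}
Since $X_{S+2}=-X_0$, we have
\[
2\sum_{s=S+1}^{S+2}(X_s-X_{s-1})^2-2X_0^2-2X_S^2=(2X_{S+1}-X_S+X_0)^2-(X_S-X_0)^2.
\]
Let $d_s=\xi_s-\xi_{s-1}$ for $s\in[S]$, and let $\bar d$ be their mean. As $\alpha_0=\alpha_S$, the differences $X_s-X_{s-1}$ have mean $(X_S-X_0)/S=M\bar d$. Therefore
\[
E(X)=S\Bigl(\sum_{s=1}^S\bigl(M(d_s-\bar d)+\alpha_s-\alpha_{s-1}\bigr)^2-\Gamma\Bigr)+(2X_{S+1}-X_S+X_0)^2.
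\]
If the integers $d_s$ are not all equal, then $|d_s-\bar d|\ge1/2$ for some $s$. This summand alone is at least $(M/2-2^{\Delta+1})^2=4^{\Delta+1}S^2>\Gamma$, so $E(X)>0$. If they are all equal, the claim follows from \eqref{eq:gamma}.
\end{proof}

For $t\in[L-1]$, put $c_t=\xi_{2t+1}-\xi_{2t}$ and $b_t=\xi_{2t}-2tc_t$. Define the \emph{test} $T_t=\fail_t(\alpha_{2t},y_t)$, where $y_t$ takes its value from $(a,b_t,c_t,u,v)$. Let
\[
R=(L+2)(n+1)+(L+1)(2Z+1)+n.
\]
We only consider sequences with $|X_s|\le R+Z$, and we let $\Lambda$ be an integer larger than $|E|$ on all of them. Define
\[
\Phi(a,u,v,X)=E(X)+\sum_{t=1}^{L-1}T_t+\Lambda\,|X_0+X_{S+2}|+\Lambda\,\bigl|\{s\le S:\alpha_s\notin\mathcal L_{h_s}\}\bigr|.
\]

\begin{lemma}\label{lem:phi}
$\Phi$ is a non-negative integer. If it vanishes somewhere, then the formula is satisfiable. If the formula is satisfiable, then $\Phi$ vanishes at a point with $a\in[n]$ and $|X_s|\le Z$ for all $s$.
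\end{lemma}
\begin{proof}
If one of the last two terms is non-zero, then $\Phi>0$. Otherwise Lemma~\ref{lem:energy} applies and gives $\Phi\ge0$. If $\Phi=0$, then $\xi_s=b+sc$ for some integers $b,c$ and all $s\le S$. Thus $(b_t,c_t)=(b,c)$ for all $t$, and all tests refer to the same assignment. It is satisfying by \eqref{eq:walk}.

Conversely, encode a satisfying assignment with $a\in[n]$ and $0\le b,c<n$, and take the walk from \eqref{eq:walk}. Put $X_s=M(b+sc)+\alpha_s$ for $s\le S$, together with $X_{S+1}=MLc$ and $X_{S+2}=-X_0$.
\end{proof}

\subsubsection{The alignment instance}

\paragraph{Rules.}
We specify the channels through \emph{rules}. A rule consists of a coloring $\chi$ of the columns, an integer function $g$ on the columns, and a partial integer function $f$. If row $i$ is aligned to column $j$, the rule \emph{emits} $f(u,i,\chi(j))+g(j)$, or nothing if $f$ is undefined there. All emitted numbers will be positive.

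A rule is realized by one channel per color $e$. Let $f^u_e(i)=f(u,i,e)$, and let $g_e(j)=g(j)$ if $\chi(j)=e$. All remaining values are $-B_0$, where $B_0$ exceeds every $|f|$ and $|g|$. The positive sums are then exactly the emitted numbers. So the value of $(u,\pi)$ is $\topk_{k_0}$ of everything that is emitted.

\paragraph{Rows and columns.}
The $R$ rows are arranged as
\[
\text{corridor }0,\ \text{switch }1,\ \text{corridor }1,\ \dots,\ \text{switch }L+1,\ \text{corridor }L+1,\ \text{counter}.
\]
A corridor has $n+1$ rows, a switch has $2Z+1$ rows, and the counter has $n$ rows. The columns form $2^\mu$ consecutive \emph{copies}, one for each $v$. Each copy consists of \emph{zones} $0,\dots,L+3$ with $R+2Z$ columns each. If row $i$ is aligned to the $j'$-th column of a zone, its \emph{offset} is $o=j'-i-Z$. We have $|o|\le R+Z$, and the offsets of the rows aligned to one zone are non-decreasing.

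An alignment is \emph{regular} if the following conditions hold.
\begin{compactenum}[i)]
\item All rows are aligned to the same copy $v$.
\item The rows of corridor $t$ lie in zone $t$. The rows of switch $t$ lie in zone $t-1$ or $t$, and its first row lies in zone $t-1$. The rows of the counter lie in zone $L+2$ or $L+3$, and its last row lies in zone $L+3$.
\item The rows of each corridor are aligned to consecutive columns.
\end{compactenum}
A regular alignment determines $v$, $X$ and $a$ as follows. Let $X_{2t}$ be the common offset in corridor $t$. Let $p_t\ge1$ be the number of rows of switch $t$ in zone $t-1$, and put $X_{2t-1}=Z+1-p_t$. Let $a\in[n]$ be the number of counter rows in zone $L+3$.

A regular alignment is \emph{straight} if the offsets are constant within each of the zones $0,\dots,L+1$. Every triple $(v,X,a)$ with $a\in[n]$ and $|X_s|\le Z$ arises from a straight alignment, since every zone allows every offset in $[-Z,Z]$ for every row.

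\paragraph{Selectors.}
Put $Y=5\Lambda(R+Z)$ and $Y_i=2Y(n+2-i)$. For $i\in[n+1]$, the $i$-th rows of the corridors emit the following \emph{selectors of level $i$}, where $o$ is the offset of the row.
\begin{compactitem}
\item Corridor $0$ emits $Y_i+Y+2\Lambda o$ and $Y_i-2\Lambda o$.
\item Corridor $L+1$ emits $Y_i+Y-2\Lambda o$ and $Y_i+2\Lambda o$.
\item Corridor $t\in[L-1]$ emits $Y_i+\varphi_t(o,i)-\varphi_t(o,i-1)$.
\end{compactitem}
If $y_t$ belongs to group $a$ or $u$, then $\varphi_t(o,i)$ is the test $T_t$ for $X_{2t}=o$ and $a=i$, with $\varphi_t(o,0)=0$. Otherwise $\varphi_t=0$. These are rules, because $o$ is the sum of a function of the row and a function of the column, and $\varphi_t$ depends on the column only through the color $j'\bmod M$.

Each level has $\ell=L+3$ selectors. As $2\Lambda|o|<Y/2$, every selector of level $i$ exceeds every selector of level $i+1$, and the largest one of a level is one of the two that contain the summand $Y$. Consider a regular alignment. The $\ell a+1$ largest selectors are levels $1,\dots,a$ and the largest selector of level $a+1$. In a complete level the multiples of $\Lambda$ cancel, and over the levels the $\varphi_t$ telescope. Moreover, $2\max\{X_0,-X_{S+2}\}=X_0-X_{S+2}+|X_0+X_{S+2}|$. So these selectors sum to
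\begin{equation}\label{eq:selectors}
\varsigma(a)+\Lambda(X_0-X_{S+2})+\Lambda\,|X_0+X_{S+2}|+\sum_{t:\ y_t\text{ in group $a$ or $u$}}T_t,
\end{equation}
where $\varsigma(a)=\sum_{i\le a}(\ell Y_i+2Y)+Y_{a+1}+Y$ depends only on $a$.

\paragraph{Charges.}
A \emph{charge} is a rule that is defined on a fixed set of rows for all columns, and that emits $G$ plus a signed amount. The large integer $G$ is fixed below. We only state the amounts, which are zero where unspecified. There are three kinds of charges.

\emph{(1) Switches.} Let $w_t=S$ for $t\le L$ and $w_{L+1}=2$. The $p$-th row of switch $t$, with offset $o$, is charged
\[
2w_to+\psi_t(o,p)-\psi_t(o,p-1)\ \text{ in zone $t-1$},\qquad -2w_to\ \text{ in zone $t$}.
\]
If $2\le t\le L$ and $y_{t-1}$ belongs to group $b$, $c$ or $v$, then $\psi_t(o,p)$ is the test $T_{t-1}$ for $X_{2t-2}=o$ and $X_{2t-1}=Z+1-p$, with $\psi_t(o,0)=0$. Otherwise $\psi_t=0$. This is a rule with $O(Mq_K)$ colors. The color records whether the zone is $t-1$, $t$ or neither. It also records $j'\bmod Mq_i$ for the one relevant prime $q_i$, or else $j'\bmod M$ and the value of $y_{t-1}$ in the column's copy.

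Since $2w_t\ge4$ and $\psi_t\in\{0,1\}$, the first amount is increasing in $o$, and the second is decreasing. In a regular alignment, the first $p_t$ rows have offset at least $X_{2t-2}$, and the other $Z+X_{2t-1}$ rows have offset at most $X_{2t}$. Hence switch $t$ is charged at least
\begin{equation}\label{eq:switch}
-2w_tX_{2t-1}(X_{2t-2}+X_{2t})+2w_t(Z+1)X_{2t-2}-2w_tZX_{2t}+\psi_t(X_{2t-2},p_t),
\end{equation}
with equality for straight alignments.

\emph{(2) Functions of one variable.} The terms \eqref{eq:switch} contain all products of two different variables in $E$. Together with \eqref{eq:selectors}, they contain every test exactly once, as well as the term $\Lambda|X_0+X_{S+2}|$. Therefore $\Phi$, minus \eqref{eq:selectors} and all terms \eqref{eq:switch}, is a sum of functions that each depend on only one of $a,X_0,\dots,X_{S+2}$. We charge these functions as follows.

A function of $X_{2t}$ is charged to the first row of corridor $t$, for which it is a function of the column. A function $\vartheta(p_t)$ is obtained by charging $\vartheta(p)-\vartheta(p-1)$ to the $p$-th row of switch $t$ if it lies in zone $t-1$, where $\vartheta(0)=0$. A function of $a$ is obtained in the same way from the counter rows in zone $L+3$, numbered from the end.

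\emph{(3) Regularity.} Consider the sum of the following quantities:
\begin{compactitem}
\item the index of the copy of $\pi(R)$ minus that of $\pi(1)$;
\item the number of rows that violate ii);
\item for each corridor, with first row $i$, the number $\pi(i+n)-\pi(i)-n$.
\end{compactitem}
Each quantity is a non-negative integer, and the sum vanishes exactly for regular alignments. We charge $H$ times this sum, where the integer $H$ exceeds the largest possible sum of the absolute amounts in (1) and (2). This takes one charge colored by zones and $O(L)$ charges on single rows. For an alignment that is not regular, all amounts together sum to at least $1$.

\paragraph{The counter.}
Choose $G$ such that all amounts and all selectors are less than $G/2$ in absolute value. A counter row in zone $L+3$ additionally emits the single number $(\ell+1)G$. In any other zone it emits $\ell+1$ copies of $G$. This takes $\ell+1$ rules with two colors.

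We call the numbers emitted by these rules and by the charges \emph{large}. They exceed all selectors. The charges always emit the same number $k_1$ of values. Put
\[
U=2^\mu,\qquad k_0=k_1+(\ell+1)n+1,\qquad\Theta=(k_0-1)G.
\]

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Consider any pair $(u,\pi)$, and let $a$ be the number of counter rows in a zone numbered $L+3$. There are exactly $k_0-(\ell a+1)$ large numbers. Their sum is $\Theta$ plus the sum of all amounts. If $\pi$ is not regular, its value is therefore at least $\Theta+1$.

If $\pi$ is regular, the $k_0$ largest numbers are the large numbers and the $\ell a+1$ largest selectors. By \eqref{eq:selectors}, \eqref{eq:switch} and the choice of the charges in (2), the value is at least $\Theta+\Phi(a,u,v,X)$, with equality if $\pi$ is straight. By Lemma~\ref{lem:phi}, the instance has value $\Theta$ if the formula is satisfiable, and at least $\Theta+1$ otherwise.

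Finally, $R=O(S^2Mn)$ and $C=O(2^\mu SR)$. There are $O(S)$ rules with $O(Mq_K)$ colors each, so $k_0=O(SR)$ and $r=O(SM2^{\nu/K})$. Recall that $S,M\le(NF)^{O(1)}$ and $n=O(2^\nu)$. The numbers $\Lambda,Y,H,G,B_0$ can be chosen, in this order, as fixed polynomials in $R$ and $2^\mu$. Every value of $f^u_e$ and $g_e$ is then computable in time $(NF)^{O(1)}$.
\end{proof}

\subsection{From Alignments to Curves on the Line}\label{app:curves}

\begin{proof}[Proof of Lemma~\ref{lem:curves}]
Put $A=(2k+1)B$, so that $\rho=10A$. For a row $i$, a column $j$ and $u\in[U]$, define gadgets with $2r$ vertices each:
\begin{align*}
\mathrm{Row}(u,i)&=(\rho+3A,\ x_1,\ \rho+A,\ x_2,\ \dots,\ \rho+A,\ x_r),& x_e&=-\rho-A-f^u_e(i),\\
\mathrm{Col}(j)&=(3A,\ y_1,\ A,\ y_2,\ \dots,\ A,\ y_r),& y_e&=-A+g_e(j).
\end{align*}
The signs alternate in both gadgets, and $|x_e-y_e|=\rho+f^u_e(i)+g_e(j)$.

The curve $\sigma$ begins with a \emph{prefix} of $k_0$ copies of $11\rho$ and $k-k_0$ copies of $11\rho+2B$, followed by $0$. For each $u\in[U]$, it continues with \emph{part $u$},
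\[
\rho+5A,\ 0,\ \mathrm{Row}(u,1),\ 0,\ \mathrm{Row}(u,2),\ 0,\ \dots,\ \mathrm{Row}(u,R),\ 0,\ -\rho-5A,\ 0.
\]
Let $\zeta=(5A,-5A,5A,\dots)$ be a zigzag with one more vertex than $\sigma$ has outside its prefix. The second curve is
\[
\tau=\bigl(10\rho,\ \zeta,\ 2\rho+5A,\ \mathrm{Col}(1),\ \dots,\ \mathrm{Col}(C),\ -2\rho-5A,\ \zeta\bigr).
\]
We call $\pm(2\rho+5A)$ the \emph{barriers}. Both curves have at most $k+O((UR+C)r)$ vertices. We repeat their last vertices until they have complexity $m$. Let $V^*=k\rho+2B(k-k_0)+V$. Since $V\le2Bk_0$, we have $V^*<k\rho+A$.

\emph{Upper bound.} Let $(u,\pi)$ have value $V$. Match the prefix to $10\rho$, and step diagonally to the next vertices. Advance on $\sigma$ to the $0$ before part $u$. Along the way, advance on $\zeta$ simultaneously whenever this is needed to match a non-zero vertex to a vertex of the same sign. Match the rest of $\zeta$ to this $0$, and then match $\rho+5A$ to the first barrier.

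Match $\mathrm{Row}(u,i)$ to $\mathrm{Col}(\pi(i))$ vertex by vertex, for all $i$. Each $0$ next to a row gadget is matched to at least one vertex of a column gadget, and these zeros take all skipped column gadgets. Match $-\rho-5A$ to the second barrier. Traverse the remainder of $\sigma$ along the second zigzag in the same way as before, and match the final zeros to the rest of $\tau$.

The prefix contributes $k_0$ distances $\rho$ and $k-k_0$ distances $\rho+2B$. The pairs $(x_e,y_e)$ contribute the distances $\rho+f^u_e(i)+g_e(\pi(i))\le\rho+2B$. All other distances are at most $\rho$. So the $k$ largest distances sum to $V^*$.

\emph{Lower bound.} Call two vertices \emph{far} if their distance is at least $\rho+A$. Every prefix vertex has distance at least $\rho$ from all of $\tau$. A traversal that matches a far pair therefore costs at least $k\rho+A>V^*$. Consider a traversal without far pairs. From the coordinates we read off the following facts.
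\begin{compactenum}[a)]
\item The barrier $2\rho+5A$ is far from all vertices of $\sigma$ except $\rho+5A$. The barrier $-2\rho-5A$ is far from all except $-\rho-5A$.
\item The first vertex of a row gadget is far from all vertices of a column gadget except the first.
\item A vertex of a row gadget is far from every vertex of a column gadget that has the opposite sign.
\end{compactenum}
By a), the first barrier is matched to the first vertex of some part $u$, and the second barrier is matched to the vertex $-\rho-5A$ of this or a later part. By monotonicity and a), the row gadgets of part $u$ are matched only to vertices of column gadgets. By b), the first vertex of $\mathrm{Row}(u,i)$ is matched to the first vertex of some $\mathrm{Col}(\pi(i))$. The signs alternate, so by c) the next $2r-1$ steps are diagonal. Hence $\pi$ is strictly increasing, and the traversal contains all pairs $(x_e,y_e)$ of $(u,\pi)$.

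We now exhibit $k$ of its cells. Take one cell for each of the $k-k_0$ vertices $11\rho+2B$; each has distance at least $\rho+2B$. Take the $k_0$ largest pairs $(x_e,y_e)$ among those with distance above $\rho$. If there are fewer than $k_0$, fill up with cells of the vertices $11\rho$. The chosen distances sum to at least $k\rho+2B(k-k_0)$ plus the value of $(u,\pi)$, which is at least $V^*$.
\end{proof}

\end{document}
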